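\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cy}[tm]{Corollary}
\newtheorem*{sa*}{Standing Assumption}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\title{Energy confinement and coisotropic excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a properly embedded submanifold which can be removed from a geometrically bounded symplectic manifold without destroying geometric boundedness is coisotropic, provided the periods of the symplectic form on spheres are discrete. An obstruction of this kind was known for symplectic submanifolds of codimension two, and the theorem answers a question of Groman about higher codimension. It holds for much weaker notions of completeness, and so also answers his question whether $\C^2\setminus\{0\}$ is normalized complete. The proof combines the local nature of energy confinement with a family of small Lagrangian tori linking the submanifold. As an application we obtain periodic orbits on almost every low level of a Hamiltonian whose minimum set is a closed submanifold with discrete periods and at least one non-coisotropic point.
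\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
On an open symplectic manifold, every use of holomorphic curves begins with an estimate that keeps them from running off to infinity. The standard source of this estimate is geometric boundedness \cite{Gr85,Sik94}. In \cite{Gro23} Groman observed that the estimate is local: a curve pays a definite amount of energy for each shell it crosses, and the almost complex structure between the shells plays no role. Two unrelated structures can therefore be spliced together while keeping the estimate. He used this to construct Floer theory on all geometrically bounded manifolds that are semi-monotone or Calabi--Yau, independently of choices at infinity.

It is thus of interest to know which manifolds admit such an estimate. Many open manifolds arise by removing a closed subset from a better understood one, for example configuration spaces and complements of subvarieties. Sometimes the removal is harmless. A ray can be removed without changing the symplectomorphism type \cite{Tang,KT}, and removing certain Lagrangian planes produces new geometrically bounded manifolds \cite{GV}. On the other hand, Groman proved in \cite[Theorem 1.2]{Gro26} that if $M$ is geometrically bounded, with rational symplectic form and finitely generated spherical homology, then the complement of a properly embedded symplectic submanifold of codimension two is not geometrically bounded. His mechanism is specific to codimension two, and he asked the following.
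\begin{enumerate}[label={(Q\arabic*)}]
\item\label{Q1} Is there an analogous theorem for symplectic submanifolds of higher codimension? \cite[\S1.2]{Gro26}
\item\label{Q2} Does $\C^2\setminus\{0\}$ admit a normalized complete compatible almost complex structure? \cite[\S1.4]{Gro26}
\end{enumerate}
Normalized completeness is a weakening of geometric boundedness to which the obvious volume obstruction does not apply. In this paper we answer both questions. We find that what matters is not whether the submanifold is symplectic, but whether it fails to be coisotropic at some point.

\subsection{The main result}
By a \textbf{$J$-curve} we mean a $J$-holomorphic map $u$ from a compact connected Riemann surface with non-empty boundary. Its area is $\int u^*\omega$. We call an $\omega$-tame almost complex structure $J$ on $M$ \textbf{confining} if for each compact $C\subset M$ and each $E>0$ there is a compact $C'\supset C$ such that no $J$-curve of area at most $E$ with boundary in $C\cup(M\setminus C')$ meets both $C$ and $M\setminus C'$. We call $(M,\omega)$ confining if it carries such a $J$. This is a form of the $J$-completeness of \cite{Gro26}. Geometrically bounded, intermittently bounded and normalized complete manifolds are all confining, as we recall in Lemma~\ref{lmExamples}.

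We say that $X\subset M$ has \textbf{discrete periods} if $\omega(\pi_2(X))$ is a discrete subgroup of $\R$ for each choice of base point. \textit{Throughout, submanifolds have no boundary.}

\begin{tm}\label{tmMain}
Let $Z$ be a properly embedded submanifold of a symplectic manifold $(M,\omega)$. Assume that one of the following holds.
\begin{enumerate}
\item\label{itA} $M$ is confining and has discrete periods.
\item\label{itB} $Z$ is compact and has discrete periods.
\end{enumerate}
If $M\setminus Z$ is confining, then $Z$ is coisotropic.
\end{tm}

The hypotheses of \cite[Theorem 1.2]{Gro26} imply \ref{itA}. Since a symplectic submanifold of positive codimension is not coisotropic, we get the answers to \ref{Q1} and \ref{Q2}.

\begin{cy}\label{cyQuestions}
If $M$ is geometrically bounded and has discrete periods, the complement of a non-empty properly embedded symplectic submanifold of any positive codimension is neither geometrically bounded nor normalized complete. The same is true of the complement of a point in any symplectic manifold of positive dimension.
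\end{cy}

In the linear case the condition in Theorem~\ref{tmMain} is also sufficient.

\begin{cy}\label{cyLinear}
Let $V\subsetneq\C^n$ be a real linear subspace. Then $\C^n\setminus V$ is geometrically bounded if and only if $V$ is coisotropic.
\end{cy}

The proof also applies to some singular subsets.

\begin{cy}\label{cySingular}
Let $M$ be a confining manifold of positive dimension with discrete periods.
\begin{enumerate}
\item For $m\geq2$, the space of ordered $m$-tuples of distinct points of $M$ is not confining, provided $M^m$ is confining. The latter holds if $M$ is geometrically bounded.
\item If $\omega$ is a K\"ahler form, the complement of a non-empty, closed, nowhere dense analytic subset of $M$ is not confining.
\end{enumerate}
\end{cy}

\begin{rem}
Theorem~\ref{tmMain} fails for submanifolds with boundary, as the ray in $\C^2$ shows. Its converse fails for geometric boundedness, since a closed Lagrangian cannot be removed for reasons of volume. The assumption of discrete periods is used to exclude bubbling and breaking. As in \cite{Gro26}, we do not treat dense periods.
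\end{rem}

\subsection{Periodic orbits near a minimum}
The moduli spaces behind Theorem~\ref{tmMain} also detect periodic orbits.

\begin{tm}\label{tmOrbits}
Let $Z\subset M$ be a closed connected submanifold with discrete periods which is not coisotropic. Let $H\geq0$ be a smooth function, defined near $Z$, whose zero set is $Z$. Let $N$ be a sufficiently small tubular neighborhood of $Z$. Then for almost every sufficiently small $c>0$, the level $N\cap H^{-1}(c)$ carries a non-constant periodic orbit of $H$ which is contractible in $N$.
\end{tm}

This is an almost existence version of the Weinstein--Moser theorem. Results of this type were proven for symplectic $Z$ in \cite{GG04,Sch06,Ush09}, for stably displaceable $Z$ in \cite{Sch06}, and for nowhere coisotropic $Z$ in \cite{Gur08}. Several of them allow arbitrary periods. What is new in Theorem~\ref{tmOrbits}, to our knowledge, is that a single non-coisotropic point is enough in every codimension.

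\begin{ex}
Start with a linear coisotropic $4$-torus in the standard $\T^6$ which contains a linear Lagrangian torus $\Lambda$. Perturb it away from $\Lambda$ so that it stops being coisotropic at some point. Theorem~\ref{tmOrbits} applies to the result. It is not nowhere coisotropic, and since it contains $\Lambda$ it is not stably displaceable.

For coisotropic $Z$ the conclusion can fail. With Zehnder's irrational form on $\T^4$ \cite{Ze87}, the function $\sin^2\pi x_4$ has no periodic orbits on its regular levels.
\end{ex}

\subsection{Organization of the paper}
In \S\ref{SecOverview} we outline the argument and indicate where its ingredients come from. In \S\ref{SecConf} we discuss confinement. The moduli spaces are introduced in \S\ref{SecFloer} and shown to be compact in \S\ref{SecCompact}. Theorem~\ref{tmMain} is proven in \S\ref{SecProof}. The remaining statements are proven in \S\ref{SecApp}.

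\section{Overview}\label{SecOverview}
\subsection{Splicing two almost complex structures}
Suppose $M$ and $W=M\setminus Z$ are both confining, and fix a compact $K\subset W$ and an area bound. By the locality principle of \cite{Gro23}, what keeps a disk with boundary in $K$ away from $Z$ is the almost complex structure on one compact subset of $W$. We may graft this piece into a confining structure on $M$. The result is joined to the original structure on $M$ by a path along which disks stay in a compact subset of $M$. To reach a contradiction it therefore suffices to find a non-zero count of disks running from $K$ to $Z$ which is invariant along such paths.

In codimension two this is the strategy of \cite{Gro26}. There, $K$ is a small torus, the disk is its meridian, and the radii are chosen so that the meridian has the least positive area. We borrow this choice of radii.

\subsection{A family of tori}
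In higher codimension the disks bounded by a single torus can miss $Z$. However, near a non-coisotropic point, $Z$ lies in a symplectic submanifold $\{z=0\}$ of codimension two. A torus contained in $\{|z|=r\}$ can be translated parallel to $\{z=0\}$ without ever touching $Z$. We translate it over a disk $P\subset\{z=0\}$ transverse to $Z$. The meridian disks through a marked point then sweep out a cell which meets $Z$ exactly once.

For other almost complex structures the disks may leave the chart, but their intersection with $Z$ cannot disappear there, because $Z$ has no boundary. It could also escape through $\partial P$. To prevent this we take the tori to be much smaller than the distance from $\partial P$ to $Z$, and apply confinement once more. The resulting filling of a linking sphere is reminiscent of the filling of belt spheres in \cite{GNW}.

Adding a Hamiltonian term to the equation, in the manner of Hofer and Viterbo \cite{HV92}, turns the same count into an existence result for periodic orbits. We treat the two situations together.

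\section{Confining almost complex structures}\label{SecConf}
\begin{lm}\label{lmExamples}
An almost complex structure which is geometrically bounded, intermittently bounded in the sense of \cite{Gro23}, or normalized complete in the sense of \cite{Gro26}, is confining.
\end{lm}
\begin{proof}
In the first two cases, the monotonicity inequality \cite{Sik94}, \cite[\S4]{Gro23} provides an exhaustion by precompact open sets $O_i$ and positive numbers $r_i,\epsilon_i$ with $\sum\epsilon_i=\infty$, which have the following properties. The $r_i$-neighborhoods of the sets $\partial O_i$ are pairwise disjoint. A non-constant $J$-curve through $q\in\partial O_i$ with boundary outside $B_{r_i}(q)$ has area at least $\epsilon_i$ in that ball. Given $C$ and $E$, choose $m$ so that $C\subset O_m$, choose $m'$ so that $\sum_{m<i<m'}\epsilon_i>E$, and let $C'=\overline{O}_{m'}$. A $J$-curve meeting $C$ and $M\setminus C'$ meets $\partial O_i$ for each $m<i<m'$. If its boundary lies in $C\cup(M\setminus C')$, its area exceeds $E$.

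In the third case, by \cite[\S1.4]{Gro26} there are a complete length metric on $M$ and constants $A,B$ such that a $J$-curve of area at most $E$ lies within distance $\rho=AE+B$ of its boundary. Let $C'$ be the closed $(2\rho+1)$-neighborhood of $C$, which is compact. The $\rho$-neighborhoods of $C$ and of $M\setminus C'$ are a positive distance apart, so a connected set in their union meets only one of them.
\end{proof}

The next lemma is the form of the locality principle that we use. Denote by $\D\subset\C$ the closed unit disk.

\begin{lm}\label{lmLocal}
Let $X\subset M$ be open and let $J$ be confining on $X$. For each compact $C\subset X$ and each $E>0$ there is a compact set $C'$ with $C\subset C'\subset X$ and the following property. Let $u:\D\to M$ be smooth with $u(\partial\D)\subset C$. Suppose $u$ is $J$-holomorphic on $u^{-1}(C'\setminus C)$ and has area at most $E$ there. Then $u(\D)\subset C'$.
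\end{lm}
\begin{proof}
Let $C_1\subset X$ be a compact neighborhood of $C$. Let $C_2\supset C_1$ be the compact set associated with $C_1$ and $E$ by the definition of a confining structure, and let $C'\subset X$ be a compact neighborhood of $C_2$. Choose smooth functions $f_1,f_2:M\to[0,1]$ such that $f_1$ is $0$ on $C$ and $1$ outside the interior of $C_1$, while $f_2$ is $0$ on $C_2$ and $1$ outside the interior of $C'$. Let $f=f_1+f_2$.

If $u$ leaves $C'$, then $f\circ u$ takes the values $0$ and $2$. Pick regular values $a\in(0,1)$ and $b\in(1,2)$ of $f\circ u$. Some component $\Sigma$ of $\{a\leq f\circ u\leq b\}$ meets both levels. It is mapped into $C'\setminus C$, so $u|_\Sigma$ is a $J$-curve in $X$ of area at most $E$. Its boundary lies in the union of $f^{-1}(a)\subset C_1$ and $f^{-1}(b)\subset X\setminus C_2$, and meets both. This contradicts the choice of $C_2$.
\end{proof}

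\section{Floer solutions on linking tori}\label{SecFloer}
\subsection{The local model}
To cover Corollary~\ref{cySingular} we work with a slightly larger class of subsets.

\begin{df}\label{dfEssential}
Let $Z\subset M$ be closed. We call $x\in Z$ an \textbf{essential non-coisotropic point} if there are an open neighborhood $U$ of $x$, a connected manifold $Y$ without boundary, and a smooth proper map $\iota:Y\to M$ with image in $Z$, such that
\begin{enumerate}
\item $Z\cap U$ is a submanifold whose tangent space at $x$ is not coisotropic;
\item $\iota$ restricts to a diffeomorphism $\iota^{-1}(U)\to Z\cap U$.
\end{enumerate}
\end{df}
If $Z$ is a properly embedded submanifold, any point at which it is not coisotropic is essential. We take $Y$ to be the component containing that point.

\begin{sa*}
The closed set $Z$ has an essential non-coisotropic point $x$. We are in one of two cases, in each of which we single out a connected open set $N\subset M$ containing $x$.
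\begin{enumerate}
\item $M$ is confining and has discrete periods. Then $N$ is the component of $M$ containing $x$.
\item $Z$ is a compact submanifold with discrete periods. Then $N$ is an open tubular neighborhood of the component containing $x$, disjoint from the other components.
\end{enumerate}
In both cases $\omega(\pi_2(N))$ is discrete.
\end{sa*}

Write $\dim M=2n$, and denote points of $\C\times\C^{n-1}$ by $(z,w)$.

\begin{lm}\label{lmChart}
There is a Darboux chart $U\subset\C\times\C^{n-1}$ centered at $x$ in which $Z\cap U=\{0\}\times Z'$ for a submanifold $Z'$ of $\C^{n-1}$.
\end{lm}
\begin{proof}
Since $T_xZ$ is not coisotropic, its symplectic orthogonal is not isotropic. So it contains vectors $v_1,v_2$ with $\omega(v_1,v_2)\neq0$. The covectors $\omega(\cdot,v_i)$ annihilate $T_xZ$, and are therefore the differentials at $x$ of functions $f_i$ vanishing on $Z$ near $x$. The Poisson bracket of $f_1$ and $f_2$ is non-zero at $x$. Thus, near $x$, the set $\{f_1=f_2=0\}$ is a symplectic submanifold of codimension two containing $Z$. By the relative Darboux theorem it is $\{z=0\}$ in a suitable chart.
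\end{proof}

We take $U\subset N$ small enough to serve in Definition~\ref{dfEssential}. Let $k$ be the codimension of $Z'$ in $\C^{n-1}$, so that $Y$ has dimension $2n-k-2$. We make the following choices, in the order given.
\begin{enumerate}[label=(\roman*),wide,labelindent=10pt]
\item Let $P\subset\C^{n-1}$ be a small closed linear $k$-disk centered at $0$ which meets $Z'$ only at $0$, and does so transversely. If $k=0$ it is a point.
\item Let $\delta>0$ be so small that the closed ball $B_p$ of radius $\delta$ around $(0,p)$ lies in $U$ for all $p\in P$, and is disjoint from $Z$ for all $p\in\partial P$.
\item Let $J_0$ be a tame almost complex structure on $M$ which is standard on $\bigcup_{p\in P}B_p$. In case (a), we require it to agree with a confining structure outside a compact set.
\item In case (a) let $S=\emptyset$ and $\hbar=\infty$. In case (b) write $N=\{\varrho<3\}$, where $\varrho$ is a norm on the normal bundle, and assume as we may that $U\subset\{\varrho<1\}$. Let $S=\{1\leq\varrho\leq2\}$. By monotonicity there is an $\hbar>0$ such that any map of $\D$ which has boundary in $U$, leaves $\{\varrho\leq2\}$, and is $J_0$-holomorphic over $S$, has area at least $\hbar$ over $S$.
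\item Choose $0<r<\delta/(4\sqrt n)$ such that $E:=\pi r^2$ satisfies
\begin{equation}\label{eqE}
E<\hbar,\qquad \omega(\pi_2(N))\subset E\Z.
\end{equation}
This is possible because $\omega(\pi_2(N))$ is cyclic or trivial.
\end{enumerate}

For $p\in P$ consider the Lagrangian torus
\[
T_p=\{(z,w):|z|=r,\ |w_j-p_j-r|=r\text{ for }j=1,\dots,n-1\},
\]
with the marked point $x_p=(r,p)\in T_p$. It lies in the open ball of radius $\delta/2$ around $(0,p)$. It is disjoint from $Z$ because $z\neq0$ on it. Let $\beta_p\in H_2(N,T_p;\Z)$ be the class of the disk $\zeta\mapsto(r\zeta,p)$. This class has area $E$ and Maslov index $2$, and its boundary is non-zero in $H_1(T_p;\Z)$. Finally, let
\[
K=S\cup\bigcup_{p\in P}T_p\cup\bigcup_{p\in\partial P}B_p.
\]
This is a compact subset of $N\setminus Z$.

Each loop in $T_p$ bounds a disk in $B_p$ whose area is a multiple of $E$. Together with \eqref{eqE} this gives
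\begin{equation}\label{eqPeriods}
\omega(\pi_2(N,T_p))=E\Z.
\end{equation}

\subsection{Floer's equation}
We define Hamiltonian vector fields by $\omega(\cdot,X_H)=dH$.

\begin{df}
Let $J$ be a tame almost complex structure on $N$ and let $H:N\to[0,L]$ be smooth, for some $L\geq0$. We call $(J,H)$ \textbf{admissible} if
\begin{itemize}
\item $J=J_0$ on $K$;
\item $H=0$ near $Z\cap N$ and $H=L$ near $K$;
\item in case (a), $J=J_0$ and $dH=0$ outside a compact set.
\end{itemize}
An \textbf{admissible path} is a smooth path $(J_\lambda,H_\lambda)_{\lambda\in[0,1]}$ of admissible pairs for which the neighborhoods and the compact set above are independent of $\lambda$. The constant $L$ may vary along the path.
\end{df}

We use the coordinates $\zeta=e^{2\pi(s+it)}$ on $\D\setminus\{0\}$, where $s\leq0$ and $t\in\R/\Z$. For an admissible pair, let $\cM(J,H)$ be the set of triples $(p,y,u)$, with $p\in P$, $y\in Y$ and $u:\D\to N$ smooth, satisfying
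\begin{gather}
\partial_su+J(\partial_tu-X_H(u))=0,\label{eqFloer}\\
u(\partial\D)\subset T_p,\qquad [u]=\beta_p,\qquad u(1)=x_p,\qquad u(0)=\iota(y).\label{eqBC}
\end{gather}
Since $H$ vanishes near $u(0)$, equation \eqref{eqFloer} is the Cauchy--Riemann equation near $\zeta=0$. Disks in the class $\beta_p$ have index $n+2$, so the expected dimension is
\[
k+(2n-k-2)+(n+2)-n-2n=0.
\]

For an interval $I\subset(-\infty,0]$ define the energy
\[
e(u;I)=\int_{I\times\R/\Z}\omega(\partial_su,J\partial_su)\,ds\,dt.
\]
Writing $h(s)=\int_0^1H(u(s,t))\,dt$, equation \eqref{eqFloer} gives
\begin{equation}\label{eqEnergy}
e(u;[s_0,s_1])=\int_{[s_0,s_1]\times\R/\Z}u^*\omega-h(s_1)+h(s_0).
\end{equation}
We have $h(s)=0$ for $s\ll0$ and $h(0)=L$. Hence the total energy is
\begin{equation}\label{eqTotal}
e(u)=E-L.
\end{equation}

\subsection{$C^0$ estimates}
\begin{lm}\label{lmC0}
Let $(J_\lambda,H_\lambda)$ be an admissible path. There is a compact $N_0\subset N$ containing the image of $u$ for every $\lambda$ and every $(p,y,u)\in\cM(J_\lambda,H_\lambda)$. Moreover, no such solution has $p\in\partial P$.
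\end{lm}
\begin{proof}
Over the region where $dH_\lambda=0$, the map $u$ is holomorphic and its area equals its energy. By \eqref{eqTotal} this area is at most $E$.

In case (a), take a compact set $C\supset K$ outside which every $H_\lambda$ is locally constant and every $J_\lambda$ equals one fixed confining structure. Lemma~\ref{lmLocal} with $X=N$ gives the first claim. In case (b), the map $u$ is $J_0$-holomorphic over $S$. Since $E<\hbar$, it stays in $\{\varrho\leq2\}$.

Let $p\in\partial P$. Then $B_p\subset K$, so over $B_p$ the map $u$ is holomorphic for the standard structure. Since $u(0)\in Z$, it leaves $B_p$. So it passes through a point $q$ at distance $3\delta/4$ from $(0,p)$. The open ball of radius $\delta/4$ around $q$ lies in $B_p$ and misses $T_p$. By monotonicity in $\C^n$, the area of $u$ in this ball is at least $\pi\delta^2/16>E$, which is impossible.
\end{proof}

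\begin{lm}\label{lmModel}
The space $\cM(J_0,0)$ consists of one point, at which the linearization of \eqref{eqFloer} and \eqref{eqBC} is invertible.
\end{lm}
\begin{proof}
The structure $J_0$ is standard on $B_p$ for every $p\in P$. So the last paragraph of the preceding proof shows that a solution lies in $B_p$. Write $u=(z,w)$. By the argument principle and the value of $\partial\beta_p$, the function $z/r$ is an automorphism of $\D$ and $w$ is constant. The condition $u(1)=x_p$ gives $z(1)=r$ and $w=p$. The condition $u(0)\in Z$ gives $z(0)=0$ and $p\in Z'\cap P=\{0\}$. Thus $p=0$ and $u(\zeta)=(r\zeta,0)$, and $y$ is determined.

An element of the kernel of the linearization consists of a vector $\dot p\in T_0P$ and a holomorphic map $(\xi,\eta):\D\to\C\times\C^{n-1}$ such that
\[
\xi(\zeta)\in i\zeta\R,\quad\eta(\zeta)-\dot p\in i\R^{n-1}\qquad\text{for }\zeta\in\partial\D,
\]
and
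\[
\xi(1)=0,\qquad\eta(1)=\dot p,\qquad\xi(0)=0,\qquad\eta(0)\in T_0Z'.
\]
The functions $\xi/\zeta$ and $\eta-\dot p$ are holomorphic, imaginary on $\partial\D$, and zero at $1$. So they vanish. Then $\dot p\in T_0P\cap T_0Z'=0$. The kernel is trivial and the index is zero, so the linearization is invertible.
\end{proof}

\section{Compactness}\label{SecCompact}
We call a Hamiltonian on $N$ \textbf{slow} if each of its periodic orbits which has period at most $1$ and is contractible in $N$ is constant.

\begin{tm}\label{tmCompact}
Let $(J_\lambda,H_\lambda)$ be an admissible path with each $H_\lambda$ slow. Then $\bigcup_\lambda\{\lambda\}\times\cM(J_\lambda,H_\lambda)$ is compact in the $C^\infty$ topology.
\end{tm}

By Lemma~\ref{lmC0} all solutions lie in the compact set $N_0$. We may therefore use the following standard consequences of the mean value inequality \cite[Chapter 4]{MS}, \cite[Lecture 1]{Sal}. If a solution has small energy on $[s-1,s+1]\times\R/\Z$, then $|\partial_su|$ is small on the middle circle. A sequence of solutions on a fixed cylinder whose energies tend to zero has a subsequence converging with all derivatives, on smaller cylinders, to an $s$-independent solution. This holds up to the boundary $s=0$ as well.

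Since the constant orbits of $H_\lambda$ are degenerate, we must examine the end $s\to-\infty$ directly. Let $V$ be a neighborhood of $Z\cap N$ on which all the $H_\lambda$ vanish.

\begin{lm}\label{lmCap}
There is an $\epsilon\in(0,E)$ with the following property. If $u$ is a solution for some $\lambda$ and $e(u;(-\infty,s])\leq\epsilon$, then $u$ maps $(-\infty,s-1]\times\R/\Z$ into $V$.
\end{lm}
\begin{proof}
Fix a metric, and let $d>0$ be the distance between the compact sets $Z\cap N_0$ and $N_0\setminus V$. Let $\sigma\leq s-1$ be maximal such that $u$ maps $(-\infty,\sigma)\times\R/\Z$ into $V$. On the disk $\{|\zeta|\leq e^{2\pi\sigma}\}$ the map $u$ is holomorphic with area at most $\epsilon$. By the mean value inequality on this disk, the image of the smaller disk $\{|\zeta|\leq e^{2\pi(\sigma-1)}\}$ has diameter $O(\sqrt\epsilon)$. On $[\sigma-1,\sigma]\times\R/\Z$, the derivative $|\partial_su|$ is bounded by a quantity tending to zero with $\epsilon$. So for $\epsilon$ small, the image of the whole disk lies within $d/2$ of $u(0)\in Z$. By maximality, $\sigma=s-1$.
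\end{proof}

\begin{lm}\label{lmTail}
There is an $s_0<0$ such that $e(u;(-\infty,s_0])\leq\epsilon$ for all solutions $u$ and all $\lambda$.
\end{lm}
\begin{proof}
Otherwise there are solutions $(p_i,y_i,u_i)$ for parameters $\lambda_i$, and numbers $s_i\to-\infty$, with $e(u_i;(-\infty,s_i])>\epsilon$. We may assume $\lambda_i$ and $p_i$ converge. Denote the limits of the corresponding Hamiltonians and constants by $H$ and $L$.

The total energy is at most $E$. So there are $\sigma_i\in[s_i,-2]$ such that $e(u_i;[\sigma_i-1,\sigma_i+1])\to0$. After passing to a subsequence, the loops $u_i(\sigma_i,\cdot)$ converge in $C^\infty$ to a $1$-periodic orbit of $H$. This orbit is contractible in $N$, so it is a constant $q$.

Cap off the restriction of $u_i$ to $\{|\zeta|\leq e^{2\pi\sigma_i}\}$ by a small disk near $q$. The resulting sphere has area $a_i\in E\Z$ by \eqref{eqE}. By \eqref{eqEnergy},
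\[
\epsilon<e(u_i;(-\infty,\sigma_i])=a_i-H(q)+o(1).
\]
As $H\geq0$, we have $a_i>0$ for large $i$, and so $a_i\geq E$. Subtracting from \eqref{eqTotal} we get
\[
e(u_i;[\sigma_i,0])=(E-a_i)-(L-H(q))+o(1)\leq o(1).
\]
Hence, along a subsequence, the boundary loops $u_i(0,\cdot)$ converge in $C^\infty$ to a $1$-periodic orbit of $H$ lying in $K$. Since $H$ is constant near $K$, this orbit is constant. For large $i$ the boundary loop of $u_i$ is therefore contractible in $T_{p_i}$. This contradicts $\partial\beta_{p_i}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmCompact}]
Consider a sequence $(\lambda_i,p_i,y_i,u_i)$. Since $\iota$ is proper, we may assume the first three entries converge. Denote the limiting data by $J,H,L,p$.

By Lemmas~\ref{lmCap} and~\ref{lmTail}, there is a fixed disk $\D'$ around $0$ which every $u_i$ maps into $V$ with energy at most $\epsilon$. We may thus cut off the Hamiltonian term inside $\D'$, and regard the $u_i$ as solutions of equations with smooth convergent coefficients on all of $\D$. The usual bubbling analysis \cite[Chapter 4]{MS} applies. A subsequence converges in $C^\infty_{loc}$, away from a finite set $\Gamma$, to a solution $u$ of the limiting equation with boundary on $T_p$, and $u$ extends smoothly over $\Gamma$. At each point of $\Gamma$ a non-constant $J$-holomorphic sphere, or disk with boundary on $T_p$, splits off.

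By \eqref{eqPeriods}, a bubble has area at least $E>\epsilon$. So $0\notin\Gamma$, and $u(0)\in Z$. If $\Gamma\neq\emptyset$, then \eqref{eqTotal} gives
\[
0\leq e(u)\leq(E-L)-E=-L.
\]
Thus $L=0$, so $H=0$, and $u$ is constant. This is impossible because $T_p\cap Z=\emptyset$. Hence $\Gamma=\emptyset$, the convergence is in $C^\infty(\D)$, and the limit satisfies \eqref{eqBC}.
\end{proof}

\section{Proof of Theorem~\ref{tmMain}}\label{SecProof}
We continue under the Standing Assumption.

\begin{tm}\label{tmExist}
Let $(J_\lambda,H_\lambda)$ be an admissible path starting at $(J_0,0)$, with each $H_\lambda$ slow. Then $\cM(J_1,H_1)\neq\emptyset$.
\end{tm}
\begin{proof}
Let $\cB$ be the Hilbert manifold of triples $(p,y,u)$ satisfying \eqref{eqBC}, with $p\in P\setminus\partial P$ and $u$ of class $W^{2,2}$. Near any point of $\cB$, all the maps send a fixed disk around $0$ into $V$, where the Hamiltonian term vanishes. So Floer's equation defines a smooth Fredholm section of index $1$ of a Hilbert bundle over $[0,1]\times\cB$. By elliptic regularity and Lemma~\ref{lmC0}, its zero set is $\bigcup_\lambda\{\lambda\}\times\cM(J_\lambda,H_\lambda)$. This set is compact by Theorem~\ref{tmCompact}. By Lemma~\ref{lmModel}, there is exactly one zero over $\lambda=0$, and it is transverse.

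Suppose there are no zeros over $\lambda=1$. A Fredholm section is locally proper, so ours is proper on a closed neighborhood of its zero set. Choose finitely many sections, supported in this neighborhood and away from $\lambda\in\{0,1\}$, which span the cokernel of the linearization at every zero. By Sard's theorem, adding a generic small linear combination of them makes the section transverse, and the zero set remains compact. We obtain a compact $1$-manifold with exactly one boundary point, which is absurd.
\end{proof}

\begin{cy}\label{cyDisk}
If $(J,0)$ is admissible, there is a $J$-holomorphic disk of area $E$ which has boundary in $K$ and meets $Z$.
\end{cy}
\begin{proof}
The space of tame complex structures on each tangent space is contractible. So $J_0$ can be joined to $J$ by a path which is constant wherever the two agree. Apply Theorem~\ref{tmExist} with $H_\lambda=0$.
\end{proof}

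\begin{tm}\label{tmGeneral}
Under the Standing Assumption, $M\setminus Z$ is not confining.
\end{tm}
\begin{proof}
Suppose $J$ is a confining structure on $W=M\setminus Z$. Let $C\subset W$ be a compact neighborhood of $K$. Let $C'\subset W$ be the compact set given by Lemma~\ref{lmLocal} for $X=W$ and the data $J,C,E$. The closure of $C'\setminus C$ is a compact subset of $W$ disjoint from $K$. So there is a tame almost complex structure $J'$ on $M$ which equals $J$ on $C'\setminus C$, and equals $J_0$ both on $K$ and outside a compact subset of $W$.

The pair $(J'|_N,0)$ is admissible. By Corollary~\ref{cyDisk}, there is a $J'$-holomorphic disk of area $E$ with boundary in $K\subset C$ which meets $Z$. By Lemma~\ref{lmLocal}, this disk is contained in $C'\subset W$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmMain}]
If $Z$ is not coisotropic, it has an essential non-coisotropic point. Either hypothesis of the theorem then gives the Standing Assumption, and Theorem~\ref{tmGeneral} applies.
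\end{proof}

\section{Applications}\label{SecApp}
\subsection{Complements}
\begin{proof}[Proof of Corollary~\ref{cyQuestions}]
Combine Lemma~\ref{lmExamples} with Theorem~\ref{tmMain}, using hypothesis \ref{itA} for the first claim and \ref{itB} for the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cyLinear}]
Necessity is a case of Theorem~\ref{tmMain}. Conversely, let $V$ be coisotropic of codimension $j\geq1$. A linear symplectomorphism $\C^n\to T^*\R^n$ takes $V$ to the union of the fibers over $\R^{n-j}\subset\R^n$. Since $\R^n\setminus\R^{n-j}$ is diffeomorphic to $S^{j-1}\times\R^{n-j+1}$, the complement of $V$ is symplectomorphic to $T^*S^{j-1}\times\C^{n-j+1}$. This is a product of geometrically bounded manifolds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cySingular}]
In each part we exhibit an essential non-coisotropic point and apply Theorem~\ref{tmGeneral}. We may assume $M$ is connected.

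For the first part, $M^m$ has the same group of periods as $M$. Let $Z\subset M^m$ be the union of the diagonals. Let $Y$ be the diagonal on which the first two entries agree. It is a properly embedded symplectic submanifold of positive codimension, and it coincides with $Z$ near any point that lies on no other diagonal.

For the second part, let $\iota:Y\to Z$ be a resolution of singularities of an irreducible component of $Z$. This map is proper. Over a neighborhood of a general point of that component it is an isomorphism onto $Z$, and $Z$ is there a complex, hence symplectic, submanifold of positive codimension.
\end{proof}

\subsection{Existence of periodic orbits}
\begin{lm}\label{lmFast}
Under the Standing Assumption, let $F:N\to[0,L]$ be such that $(J_0,F)$ is admissible. If $F$ is slow, then $L\leq E$.
\end{lm}
\begin{proof}
The path $(J_0,\lambda F)$ is admissible and each $\lambda F$ is slow. By Theorem~\ref{tmExist}, the space $\cM(J_0,F)$ is non-empty. By \eqref{eqTotal}, its elements have energy $E-L$, which must be non-negative.
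\end{proof}

The passage from such a bound to almost existence is due to Struwe and to Hofer and Zehnder \cite{Str90,HZ}. We follow the version in \cite{GG04,MaS}.

\begin{proof}[Proof of Theorem~\ref{tmOrbits}]
Take $N$ so small that its closure is compact and lies in the domain of $H$. We are in case (b) of the Standing Assumption. Since $H$ vanishes only on $Z$, there is a $c_0>0$ such that for $c<c_0$ the set $N_c=N\cap\{H<c\}$ has compact closure in $N\setminus K$.

For $0<c<c_0$, let $\kappa(c)$ be the supremum of all $L$ for which there is a slow function $F:N\to[0,L]$ which vanishes near $Z$ and equals $L$ outside a compact subset of $N_c$. The function $\kappa$ is non-decreasing, and by Lemma~\ref{lmFast} it takes values in $[0,E]$. Therefore almost every $c\in(0,c_0)$ is both a point of differentiability of $\kappa$ and a regular value of $H$. Fix such a $c$, and a constant $A>0$ with $\kappa(c+h)\leq\kappa(c)+Ah$ for all small $h>0$.

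Given a small $h$, choose $F$ as in the definition of $\kappa(c)$ with $L>\kappa(c)-h$. Choose a smooth function $f$ which is zero near $(-\infty,c]$, equals $(A+2)h$ near $[c+h,\infty)$, and satisfies $0\leq f'\leq2(A+2)$. The function $F+f\circ H$ vanishes near $Z$. Outside a compact subset of $N_{c+h}$ it equals its maximum, which is
\[
L+(A+2)h>\kappa(c+h).
\]
So it is not slow.

The differentials of $F$ and $f\circ H$ have disjoint supports, and $F$ is slow. Hence $f\circ H$ has a non-constant periodic orbit of period at most $1$ which is contractible in $N$. After reparametrization, this is a periodic orbit of $H$ of period at most $2(A+2)$, lying on a level in $(c,c+h)$. Now let $h\to0$. As $c$ is a regular value, the periods are bounded away from zero. By the Arzel\`a--Ascoli theorem, a subsequence of these orbits converges to a non-constant periodic orbit on $N\cap H^{-1}(c)$ which is contractible in $N$.
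\end{proof}

\begin{thebibliography}{99}

\bibitem{GNW} P.~Ghiggini, K.~Niederkr\"uger and C.~Wendl, \emph{Subcritical contact surgeries and the topology of symplectic fillings}, J. \'Ec. polytech. Math. \textbf{3} (2016), 163--208.

\bibitem{GG04} V.~L.~Ginzburg and B.~Z.~G\"urel, \emph{Relative Hofer--Zehnder capacity and periodic orbits in twisted cotangent bundles}, Duke Math. J. \textbf{123} (2004), 1--47.

\bibitem{Gro23} Y.~Groman, \emph{Floer theory and reduced cohomology on open manifolds}, Geom. Topol. \textbf{27} (2023), 1273--1390. arXiv:1510.04265.

\bibitem{Gro26} Y.~Groman, \emph{Symplectic excision and distance rigidity}, SIGMA \textbf{22} (2026), 066. arXiv:2602.08969.

\bibitem{GV} Y.~Groman and U.~Varolgunes, \emph{Locality of relative symplectic cohomology for complete embeddings}, Compos. Math. \textbf{159} (2023), 2551--2637.

\bibitem{Gr85} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

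\bibitem{Gur08} B.~Z.~G\"urel, \emph{Totally non-coisotropic displacement and its applications to Hamiltonian dynamics}, Commun. Contemp. Math. \textbf{10} (2008), 1103--1128.

\bibitem{HV92} H.~Hofer and C.~Viterbo, \emph{The Weinstein conjecture in the presence of holomorphic spheres}, Comm. Pure Appl. Math. \textbf{45} (1992), 583--622.

\bibitem{HZ} H.~Hofer and E.~Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem{KT} Y.~Karshon and X.~Tang, \emph{Symplectic excision}, arXiv:2101.03534.

\bibitem{MaS} L.~Macarini and F.~Schlenk, \emph{A refinement of the Hofer--Zehnder theorem on the existence of closed characteristics near a hypersurface}, Bull. London Math. Soc. \textbf{37} (2005), 297--300.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, Amer. Math. Soc., 2012.

\bibitem{Sal} D.~Salamon, \emph{Lectures on Floer homology}, in Symplectic geometry and topology, IAS/Park City Math. Ser. \textbf{7}, Amer. Math. Soc., 1999, 143--229.

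\bibitem{Sch06} F.~Schlenk, \emph{Applications of Hofer's geometry to Hamiltonian dynamics}, Comment. Math. Helv. \textbf{81} (2006), 105--121.

\bibitem{Sik94} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. \textbf{117}, Birkh\"auser, 1994, 165--189.

\bibitem{Str90} M.~Struwe, \emph{Existence of periodic solutions of Hamiltonian systems on almost every energy surface}, Bol. Soc. Brasil. Mat. \textbf{20} (1990), 49--58.

\bibitem{Tang} X.~Tang, \emph{Removing a ray from a noncompact symplectic manifold}, arXiv:1812.00453.

\bibitem{Ush09} M.~Usher, \emph{Floer homology in disk bundles and symplectically twisted geodesic flows}, J. Mod. Dyn. \textbf{3} (2009), 61--101.

\bibitem{Ze87} E.~Zehnder, \emph{Remarks on periodic solutions on hypersurfaces}, in Periodic solutions of Hamiltonian systems and related topics, Reidel, 1987, 267--279.

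\end{thebibliography}
\end{document}
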